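\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\brk}{\underline{\mathrm{rk}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The border rank of the sum of pairwise coprime monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the border rank of a sum $F=M_1+\ldots+M_r$ of pairwise coprime monomials is the sum of the border ranks of the $M_i$, provided that each $M_i$ involves at most three variables. The number of summands and the exponents are arbitrary. In more variables we prove additivity under a numerical condition, which holds in particular for squarefree monomials. Both statements remain true after tensoring $F$ with an identity matrix of any size. We then show that this stronger additivity fails for monomials in four variables. As an application, no flattening can prove that border rank is additive on all sums of pairwise coprime monomials.
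\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form of degree $d$ with complex coefficients. Its {\it Waring rank} $\rk(F)$ is the number of $d$-th powers of linear forms needed to add up to $F$. Its {\it border rank} $\brk(F)$ is the smallest $s$ such that $F$ is a limit of forms of rank at most $s$. Thus the border rank identifies the first secant variety of the Veronese variety which contains $F$.

Consider a monomial $M=x_0^{a_0}\cdots x_n^{a_n}$ with $1\leq a_0\leq\ldots\leq a_n$. Carlini, Catalisano and Geramita \cite{CCG12} proved that $\rk(M)=\prod_{i=1}^n(a_i+1)$, and that the rank is additive on sums of pairwise coprime monomials of degree at least two. For the border rank, Landsberg and Teitler \cite{LT10} gave the upper bound
\[
B(M)=\prod_{i=0}^{n-1}(a_i+1)
\]
and showed that it is attained when $a_n\geq a_0+\ldots+a_{n-1}$. Single monomials were studied further in \cite{Oed16}, in \cite{MV23} and in \cite{BB21}, where equality is proved in three variables.

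Much less is known about sums. The argument of \cite{CCG12} needs a saturated ideal, and saturation is lost in a limit. Moreover, Sch\"onhage \cite{Sch81} showed that the border rank of tensors is not additive on direct sums. Additivity is immediate when every summand attains the catalecticant bound (compare \cite{Tei15}), but this already excludes $xyz$.

In this paper we let $F=M_1+\ldots+M_r$ be a sum of pairwise coprime monomials of degree $d\geq 3$, and we prove in Theorem \ref{mainthm} that
\begin{equation}\label{additivity}
\brk(F)=\sum_{i=1}^r\brk(M_i)=\sum_{i=1}^r B(M_i)
\end{equation}
in each of the following cases:
\begin{itemize}
\item every $M_i$ involves at most three variables;
\item for some $n$, every $M_i$ involves at most $n+1$ variables and has at most one exponent larger than $d/(n+1)$.
\end{itemize}
The theorem applies, more generally, to forms whose perp ideal is a complete intersection. Its point is that $r$ is arbitrary and that the summands may have different exponents; we claim no novelty for $r=1$.

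We actually prove that the matrix of forms $F\cdot I_N$ has border rank $N\sum B(M_i)$ for every $N$. For this statement the restriction to three variables is sharp. In Theorem \ref{counterthm} we construct a sum of pairwise coprime monomials of degree $12$, each in at most four variables, for which it is false. It follows that no flattening can prove \eqref{additivity} in general, see Proposition \ref{barrier}. We do not decide whether \eqref{additivity} itself holds for all sums of pairwise coprime monomials.

Our lower bounds use the vector bundle flattenings of Landsberg and Ottaviani \cite{LO13}. We show that additivity holds as soon as a {\it single} bundle on a small projective space computes the border rank of all the summands. In the second case above we use a supernatural bundle of Eisenbud and Schreyer \cite{ES09}. In the first case we build a different sheaf for each summand and deform all of them to the same bundle, using a theorem of Hirschowitz and Laszlo \cite{HL93}. The cohomological condition involved is a variant of the interpolation property studied by Coskun and Huizenga \cite{CH14}. The counterexample comes from an arrangement of overlapping boxes in $\NN^3$.

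\section{Basic facts}

We work over $\CC$. We write $S$ for a polynomial ring in variables $x_u$, and $T$ for the ring of differential operators in the $X_u=\partial/\partial x_u$. The ideal $F^\perp\subseteq T$ consists of the operators which annihilate $F$. By the Apolarity Lemma \cite[Lemma 1.15]{IK99}, if $I$ is the ideal of $s$ distinct points, then every form of degree $d$ annihilated by $I_d$ has rank at most $s$.

Let $\Phi$ be a matrix with entries in $S_d$. Its {\it border rank} $\brk(\Phi)$ is the smallest $s$ such that $\Phi$ is a limit of sums
\[
L_1^dC_1+\ldots+L_s^dC_s,
\]
where the $L_j$ are linear forms and the $C_j$ are scalar matrices of rank at most one. For a $1\times1$ matrix this is the border rank of a form.

\begin{rem}\label{operations}
Border rank is subadditive on sums and on block diagonal sums. It does not increase under limits, linear substitutions of the variables, or multiplication by scalar matrices on either side. In particular, unused variables play no role. Also, the diagonal part of a triangular matrix $\Phi$ has border rank at most $\brk(\Phi)$, since it is a limit of conjugates of $\Phi$ by diagonal scalar matrices.
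\end{rem}

A {\it flattening} is a matrix $\MM$ with entries in $T_d$. Applying its entries to $F\in S_d$ gives a scalar matrix $\MM(F)$. We may also evaluate the entries of $\MM$, as polynomials, at a point.

\begin{lem}\label{flattening}
If $\MM$ has rank at most $\rho$ at every point, then for every $N\geq1$
\[
N\cdot\rank\MM(F)\leq\rho\cdot\brk(F\cdot I_N).
\]
\end{lem}

\begin{proof}
Apply $\MM$ to each entry of a matrix of forms. This linear map sends $F\cdot I_N$ to $\MM(F)\otimes I_N$. If $L$ has coefficient vector $p$, it sends $L^dC$ to $d!\,\MM|_p\otimes C$, which has rank at most $\rho$ when $\rank C\leq1$. Matrix rank is subadditive and does not increase in a limit.
\end{proof}

We call $F\in\CC[x_0,\ldots,x_n]_d$ a {\it complete intersection form of type} $(A_0,\ldots,A_n)$ if $F^\perp$ is generated by a regular sequence $f_0,\ldots,f_n$ of degrees $A_0\leq\ldots\leq A_n$. Then $A_0+\ldots+A_n=d+n+1$. We fix such generators and set
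\[
Z_F=V(f_0,\ldots,f_{n-1})\subset\PP^n,\qquad B(F)=\deg Z_F=A_0\cdots A_{n-1}.
\]
A monomial with exponents $a_i$ is a complete intersection form with $A_i=a_i+1$. An unused variable adds an entry $1$ to the type and leaves $B(F)$ unchanged.

The next lemma is standard. The count in its second part is due to Ranestad and Schreyer \cite{RS11}.

\begin{lem}\label{CIlemma}
Let $F$ be a complete intersection form of degree $d$, and let $Z=Z_F$.
\begin{enumerate}
\item We have $\brk(F)\leq B(F)$.
\item There is a linear functional $\lambda$ on $H^0(\OO_Z(d))$ such that $\partial F=\lambda(\partial|_Z)$ for all $\partial\in T_d$, and $\ker\lambda$ contains no nonzero $\OO_Z$-submodule.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose forms $g_0,\ldots,g_{n-1}$ of degrees $A_0,\ldots,A_{n-1}$ which cut out $B(F)$ distinct points, and set $J_\epsilon=(f_0+\epsilon g_0,\ldots,f_{n-1}+\epsilon g_{n-1})$. For small $\epsilon$ these ideals are complete intersections with the same Hilbert function. Hence the subspaces of $S_d$ annihilated by $(J_\epsilon)_d$ vary continuously. The one for $\epsilon=0$ contains $F$. For small $\epsilon\neq0$ the ideal $J_\epsilon$ is radical, so the corresponding subspace consists of forms of rank at most $B(F)$.

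(2) Since $I_Z=(f_0,\ldots,f_{n-1})\subseteq F^\perp$, the functional $\partial\mapsto\partial F$ factors through the image of $T_d$ in $H^0(\OO_Z(d))$. Let $\lambda$ be any extension of it. If $\lambda$ vanished on a nonzero submodule, then $(I_{Z'})_d\subseteq F^\perp$ for a proper subscheme $Z'\subset Z$, and therefore $I_{Z'}\subseteq F^\perp$. The form $f_n$ has no zero on $Z$, so it is not a zero divisor in $T/I_{Z'}$. We would get
\[
A_nB(F)=\dim T/F^\perp\leq\dim T/(I_{Z'}+(f_n))=A_n\deg Z',
\]
a contradiction.
\end{proof}

We need two facts about vector bundles. The first is a construction from \cite{ES09}.

\begin{lem}\label{supernatural}
Given integers $z_1<\ldots<z_n$, set $z_0=-\infty$ and $z_{n+1}=+\infty$. There is a vector bundle $E_z$ of rank $n!$ on $\PP^n$ such that $\chi(E_z(t))=\prod_{i=1}^n(t+z_i)$ and
\[
H^j(E_z(-t))=0\quad\text{unless}\quad z_j<t<z_{j+1}.
\]
The bundle $E_z^*(d)$ has the same vanishing property for the sequence
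\[
z'_j=d+n+1-z_{n+1-j}.
\]
\end{lem}

\begin{proof}
Let $\pi:(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group. It is finite and flat, and $\pi^*\OO(1)=\OO(1,\ldots,1)$. Take $E_z=\pi_*\OO(z_1-1,\ldots,z_n-1)$ and apply the K\"unneth formula. The last assertion is Serre duality.
\end{proof}

A torsion free sheaf $E$ on $\PP^2$ is {\it prioritary} if $\mathrm{Ext}^2(E,E(-1))=0$ or, equivalently, if $\mathrm{Hom}(E,E(-2))=0$. The second fact is proved in \cite{HL93}.

\begin{thm}[Hirschowitz--Laszlo]\label{HL}
The stack of prioritary sheaves on $\PP^2$ with given rank and Chern classes is irreducible whenever it is nonempty.
\end{thm}

\section{Main results}

Given forms $F_1,\ldots,F_r\in\CC[x_0,\ldots,x_n]_d$, we write
\[
F_1\oplus\ldots\oplus F_r=\sum_{i=1}^rF_i(x_{i,0},\ldots,x_{i,n}),
\]
where the $x_{i,u}$ are distinct variables. After adding unused variables, every sum of pairwise coprime monomials has this form.

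Let $F$ be a complete intersection form of degree $d$. We say that a vector bundle $E$ on $\PP^n$ is {\it adapted} to $F$ if both $G=E$ and $G=E^*(d)$ satisfy
\begin{itemize}
\item[(a)] $H^j(G(-j-1))=0$ for all $j\geq1$;
\item[(b)] $H^1(G\otimes\II_{Z_F})=0$.
\end{itemize}
We begin by reducing additivity to the existence of a common adapted bundle.

\begin{prop}\label{gluing}
Let $F_1,\ldots,F_r\in\CC[x_0,\ldots,x_n]_d$ be complete intersection forms, and let $F=F_1\oplus\ldots\oplus F_r$. Suppose that a bundle $E$ of rank $\rho>0$ is adapted to every $F_i$. Then there is a flattening $\MM$, of rank at most $\rho$ at every point, such that
\[
\rank\MM(F)=\rho\sum_{i=1}^rB(F_i).
\]
In particular, $\brk(F\cdot I_N)=N\sum_iB(F_i)$ for every $N\geq1$.
\end{prop}

\begin{proof}
Choose bases $\{g_a\}$ of $H^0(E(-1))$ and $\{g'_b\}$ of $H^0(E^*(d-1))$. The natural pairing gives forms $m_{ab}=\langle g_a,g'_b\rangle$ of degree $d-2$ in $X_0,\ldots,X_n$. The matrix $(m_{ab})$ has rank at most $\rho$ at every point.

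Set $Y_u=\sum_iX_{i,u}$. We define $\MM$, with rows indexed by the triples $(i,u,a)$ and columns by the triples $(i',v,b)$, by
\[
\MM_{(i,u,a),(i',v,b)}=X_{i,u}\,X_{i',v}\,m_{ab}(Y_0,\ldots,Y_n).
\]
This is the Kronecker product of $(m_{ab}(Y))$ with a matrix of rank one, so its rank is at most $\rho$ at every point.

The entries with $i\neq i'$ annihilate $F$. Thus $\MM(F)$ is block diagonal, and its $i$-th block has entries
\[
\langle X_ug_a,\,X_vg'_b\rangle F_i.
\]
By (a), the bundles $E(-1)$ and $E^*(d-1)$ are $0$-regular in the sense of Castelnuovo and Mumford. Hence the $X_ug_a$ span $H^0(E)$ and the $X_vg'_b$ span $H^0(E^*(d))$. Let $Z=Z_{F_i}$. By (b), the restrictions of these sections span $H^0(E|_Z)$ and $H^0(E^*(d)|_Z)$. The $i$-th block therefore has the same rank as the pairing
\[
H^0(E|_Z)\times H^0(E^*(d)|_Z)\longrightarrow\CC,\qquad(\sigma,\sigma')\longmapsto\lambda(\langle\sigma,\sigma'\rangle),
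\]
where $\lambda$ is given by Lemma \ref{CIlemma}. If $\sigma\neq0$, the elements $\langle\sigma,\sigma'\rangle$ form a nonzero submodule of $H^0(\OO_Z(d))$. So the pairing is perfect and has rank $\rho B(F_i)$.

The final statement follows from Lemma \ref{flattening}, Lemma \ref{CIlemma}(1) and subadditivity.
\end{proof}

For a form $F$ of type $(A_0,\ldots,A_n)$ and for $1\leq j\leq n$, we set
\[
\sigma_j(F)=A_{n-j}+\ldots+A_{n-1}.
\]

\begin{lem}\label{explicit}
With the notation of Lemma \ref{supernatural}, suppose that $z_1,z'_1\geq2$ and that $z_j,z'_j\geq\sigma_j(F)$ for $1\leq j\leq n$. Then $E_z$ is adapted to $F$.
\end{lem}

\begin{proof}
Since $z_j\geq j+1$, the bundle $E_z$ satisfies (a). The Koszul complex resolves $E_z\otimes\II_{Z_F}$. Its $j$-th term, for $1\leq j\leq n$, is a sum of bundles $E_z(-t)$, where $t$ is a sum of $j$ of the numbers $A_0,\ldots,A_{n-1}$. As $t\leq\sigma_j(F)\leq z_j$, this term has no $H^j$, and (b) follows. The same argument applies to $E_z^*(d)$.
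\end{proof}

In the plane, Lemma \ref{explicit} gives an adapted bundle for each complete intersection form, but different types may require different sequences $z$. The next result removes this dependence.

\begin{prop}\label{plane}
Let $d\geq3$, and let $F_1,\ldots,F_r\in\CC[x_0,x_1,x_2]_d$ be complete intersection forms of arbitrary types. There is a vector bundle of rank $18$ on $\PP^2$ which is adapted to all of them.
\end{prop}

\begin{proof}
Set $D=d+3\geq6$. Let $\mathcal P$ be the stack of prioritary sheaves with Hilbert polynomial
\begin{equation}\label{hilb}
\chi(E(t))=9t^2+9Dt+2D^2.
\end{equation}
These sheaves have rank $18$. We first show that, for each $i$, each of the conditions (a) and (b) holds on a nonempty open substack of $\mathcal P$.

Let $F_i$ have type $(A_0,A_1,A_2)$, so that $A_0+A_1+A_2=D$, and let $Z=Z_{F_i}$. Put
\[
z_1=\min\left\{A_2,\left\lfloor\frac{D-1}{2}\right\rfloor\right\},\qquad z_2=D-z_1.
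\]
Then $D/3\leq z_1<D/2$, $z_1\geq A_1$ and $z_2\geq A_0+A_1$. Since $z'=z$, the bundle $E_0=E_z^{\oplus9}$ is adapted to $F_i$ by Lemma \ref{explicit}. Its Hilbert polynomial exceeds \eqref{hilb} by the constant
\[
e=9z_1z_2-2D^2\geq0.
\]
The bundle $E_0(1-z_1)$ is $0$-regular, hence globally generated, while $H^0(E_0(-z_1))=0$. Therefore
\begin{equation}\label{hom}
\mathrm{Hom}(E_0,E_0(-t))=0\quad\text{for all }t\geq1.
\end{equation}

Let $\mathcal J$ be either $\II_Z$ or $\OO(-2)$. In both cases $E_0\otimes\mathcal J$ has no higher cohomology, and
\begin{align*}
h^0(E_0\otimes\II_Z)-e&=2D^2-18A_0A_1\geq0,\\
h^0(E_0(-2))-e&=2(D-3)(D-6)\geq0.
\end{align*}
The first inequality holds because $\sqrt{A_0A_1}\leq(A_0+A_1)/2\leq D/3$.

A nonzero section does not vanish at a general point. So we can successively choose $e$ distinct points $p_1,\ldots,p_e$ outside $Z$, and a linear functional on the fiber of $E_0$ at each of them, in such a way that the induced map $H^0(E_0\otimes\mathcal J)\to\CC^e$ is surjective. Define $E_1$ by the exact sequence
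\[
0\longrightarrow E_1\longrightarrow E_0\longrightarrow\bigoplus_{l=1}^e\OO_{p_l}\longrightarrow0.
\]
The sheaf $E_1$ is torsion free, is locally free near $Z$, and has Hilbert polynomial \eqref{hilb}. A map $E_1\to E_1(-2)$ extends to the double duals, so $E_1$ is prioritary by \eqref{hom}. By construction,
\[
H^1(E_1\otimes\mathcal J)=0,\qquad H^2(E_1(-3))=H^2(E_0(-3))=0.
\]
Thus the choice $\mathcal J=\OO(-2)$ gives a point of $\mathcal P$ satisfying (a), and the choice $\mathcal J=\II_Z$ gives one satisfying (b). Among sheaves which are locally free near $Z$, both conditions are open by semicontinuity.

The vector bundles form an open substack $\mathcal P^\circ\subseteq\mathcal P$, and we recall why it is nonempty. By \eqref{hom} and Serre duality,
\[
H^2(\mathcal Hom(E_1,E_1))=H^2(\mathcal Hom(E_0,E_0))=0.
\]
Hence local deformations of $E_1$ at the points $p_l$ are induced by global ones. In local coordinates $u,v$ at $p_l$, the sheaf $E_1$ is the cokernel of $(u,v,0,\ldots,0):\OO\to\OO^{19}$. Replacing one zero entry by a nonzero constant makes this cokernel locally free.

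By Theorem \ref{HL}, the bundles which satisfy (a), and satisfy (b) for every $i$, form a nonempty open substack $\mathcal U\subseteq\mathcal P^\circ$. The polynomial \eqref{hilb} is invariant under $t\mapsto-D-t$. So, by Serre duality, $E\mapsto E^*(d)$ is an involution of $\mathcal P^\circ$. Since $\mathcal P^\circ$ is irreducible, $\mathcal U$ meets its image under this involution. Any bundle in the intersection is adapted to all the $F_i$.
\end{proof}

We can now prove the additivity theorem.

\begin{thm}\label{mainthm}
Let $d\geq3$, let $F_1,\ldots,F_r\in\CC[x_0,\ldots,x_n]_d$ be complete intersection forms, and let $F=F_1\oplus\ldots\oplus F_r$. Assume one of the following:
\begin{enumerate}
\item $n\leq2$;
\item the numbers $\sigma_j=\max_i\sigma_j(F_i)$ satisfy $\sigma_j+\sigma_{n+1-j}\leq d+n+1$ for $1\leq j\leq n$.
\end{enumerate}
Then
\[
\brk(F)=\sum_{i=1}^r\brk(F_i)=\sum_{i=1}^rB(F_i),
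\]
and $\brk(F\cdot I_N)=N\cdot\brk(F)$ for every $N\geq1$.
\end{thm}

\begin{proof}
By Proposition \ref{gluing}, applied both to the whole family and to each summand, it is enough to find a bundle adapted to all the $F_i$.

In case (1) we add unused variables, if necessary, and apply Proposition \ref{plane}.

In case (2), if $\sigma_1=1$, then every $F_i$ is a power of a linear form, and we are reduced to case (1). Otherwise $2\leq\sigma_1<\ldots<\sigma_n$, and we take $z_j=\sigma_j$. The hypothesis says that $z'_j\geq\sigma_j$, so $E_z$ is adapted to every $F_i$ by Lemma \ref{explicit}.
\end{proof}

\begin{rem}
If a monomial in $x_0,\ldots,x_n$ has at most one exponent larger than $d/(n+1)$, then $A_{n-1}\leq(d+n+1)/(n+1)$. For a family of such monomials we get $\sigma_j\leq j(d+n+1)/(n+1)$, so condition (2) holds. This is the second case stated in the Introduction.
\end{rem}

\begin{rem}
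The form $x^3y^3z^3+uv^4w^4$ has border rank $16+10=26$. Its catalecticant bound is $21$, and its Waring rank is $41$ by \cite{CCG12}. Here $\sigma_1+\sigma_2=5+8>12$, so condition (2) fails and Proposition \ref{plane} is needed.
\end{rem}

We now turn to four variables. The first step is an interpolation argument which separates the variables of several forms, at a cost that becomes negligible for large $N$.

\begin{lem}\label{separation}
Let $G_1,\ldots,G_r$ be forms of degree $d$ in the same variables $x_0,\ldots,x_n$, and let $F=G_1\oplus\ldots\oplus G_r$. Then
\[
\brk(F\cdot I_N)\leq\big(N+d(r-1)\big)\cdot\brk\big(\diag(G_1,\ldots,G_r)\big).
\]
\end{lem}

\begin{proof}
Let $\ell_1(\tau),\ldots,\ell_r(\tau)$ be the polynomials of degree $r-1$ with $\ell_i(j)=\delta_{ij}$ for $1\leq j\leq r$. Set
\[
y_u(\tau)=\sum_{j=1}^r\ell_j(\tau)x_{j,u},\qquad H_i(\tau)=G_i(y_0(\tau),\ldots,y_n(\tau)).
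\]
Then $H_i$ has degree at most $d(r-1)$ in $\tau$, and $F=\sum_iH_i(i)$.

Let $N'=N+d(r-1)$ and choose distinct scalars $\tau_1,\ldots,\tau_{N'}$. The diagonal matrix $\Delta$ with entries $H_i(\tau_l)$, for all $i$ and $l$, is a block diagonal sum of $N'$ linear substitutions of $\diag(G_1,\ldots,G_r)$. So it suffices to prove that $\brk(F\cdot I_N)\leq\brk(\Delta)$.

Let $\Psi_i$ be the matrix of the map
\[
p\longmapsto pH_i\bmod(\tau-i)^N
\]
on the polynomials $p\in\CC[\tau]$ of degree less than $N$, written in the basis of powers of $\tau-i$. The product $pH_i$ has degree less than $N'$, so interpolation recovers it from the values $p(\tau_l)H_i(\tau_l)$. Hence
\[
\Psi_i=C_i\cdot\diag\big(H_i(\tau_1),\ldots,H_i(\tau_{N'})\big)\cdot C_i'
\]
for some scalar matrices $C_i$ and $C'_i$. The block diagonal sum of the $\Psi_i$ therefore has border rank at most $\brk(\Delta)$.

Each $\Psi_i$ is lower triangular, with diagonal part $H_i(i)I_N$. By Remark \ref{operations} we may pass to the diagonal part. Multiplying the result on the left by $(I_N\ \cdots\ I_N)$, and on the right by the transpose of this matrix, we obtain $F\cdot I_N$.
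\end{proof}

\begin{thm}\label{counterthm}
For every integer $h\geq1$ there is a sum $F=M_1+\ldots+M_r$ of pairwise coprime monomials, each of which has one of the shapes
\[
x^3y^3z^3w^3,\qquad x^4y^4z^4,\qquad x^6y^6,\qquad x^{12},
\]
such that
\[
\limsup_{N\to\infty}\frac{\brk(F\cdot I_N)}{N}\leq\sum_{i=1}^r\brk(M_i)-(2h-1).
\]
\end{thm}

\begin{proof}
By Theorem \ref{mainthm}, the four monomials have border ranks $64$, $25$, $7$ and $1$. Set
\[
t=4h,\qquad m=t+19,\qquad\Omega=\{0,\ldots,m-1\}^3.
\]
A {\it box} $P\subset\NN^3$ is a product of three intervals of integers. We denote its lowest corner by $e(P)$, its highest corner by $c(P)$, and the sum of the coordinates of a vector $\gamma$ by $|\gamma|$.

\medskip
{\it Step 1: the boxes.} For $\alpha\in\NN$ write
\[
w_\alpha=\max\{t+5-\alpha,\,0\}=5q+j,\qquad0\leq j\leq4.
\]
In the layer $\NN^2\times\{\alpha\}$ we place the following pairwise disjoint {\it tiles}:
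\begin{itemize}
\item boxes of size $5\times5\times1$ with lowest corner $(j+5\beta_1,5\beta_2,\alpha)$, for all $\beta\in\NN^2$ with $\beta_1+\beta_2\geq q$;
\item boxes of size $1\times7\times1$ with lowest corner $(i,\,w_\alpha+2-i+7l,\,\alpha)$, for $0\leq i<j$ and $l\in\NN$.
\end{itemize}
Every tile $P$ satisfies $|c(P)|\geq w_\alpha+8+\alpha\geq t+13$. The number of points of the layer which lie in no tile is
\[
25\binom{q+1}{2}+\sum_{i=0}^{j-1}(w_\alpha+2-i)=\frac{w_\alpha(w_\alpha+5)}{2}.
\]
All these points lie in $\Omega$. Summing over the layers, their total number is
\[
U=\sum_{w=1}^{t+5}\frac{w(w+5)}{2}=\frac{(t+5)(t+6)(t+13)}{6}.
\]

We keep the tiles contained in $\Omega$. If a tile meets $\Omega$ without being contained in it, we replace it by its points in $\Omega$, each regarded as a $1\times1\times1$ box. Each of these points has a coordinate which is at least $m-6=t+13$. We obtain a finite family $\mathcal B_1$ of boxes in $\Omega$, with $m^3-U$ points in total, such that
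\begin{equation}\label{high}
|c(P)|\geq t+13\quad\text{for all }P\in\mathcal B_1.
\end{equation}

Let $\mathcal B_2$ consist of the $4\times4\times4$ boxes with lowest corner $4\beta$, for $\beta\in\NN^3$ with $|\beta|\leq h$. They are contained in $\Omega$, and
\begin{equation}\label{low}
|e(P)|\leq t\quad\text{for all }P\in\mathcal B_2.
\end{equation}
They have $64\binom{h+3}{3}=(t+4)(t+8)(t+12)/6$ points in total, which is $U+(t-2)/2$. Boxes from different families are allowed to overlap. For $\mathcal B=\mathcal B_1\cup\mathcal B_2$ we thus have
\begin{equation}\label{count}
\sum_{P\in\mathcal B}\#P=m^3+2h-1.
\end{equation}

\medskip
{\it Step 2: a matrix of small border rank.} For $\gamma\in\NN^3$ with $|\gamma|\leq12$ put
\[
G_\gamma=\frac{x_0^{12-|\gamma|}x_1^{\gamma_1}x_2^{\gamma_2}x_3^{\gamma_3}}{(12-|\gamma|)!\,\gamma_1!\,\gamma_2!\,\gamma_3!},
\]
and put $G_\gamma=0$ for every other $\gamma\in\mathbb Z^3$. Let $\Phi$ be the matrix with entries
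\[
\Phi_{P,Q}=G_{c(Q)-e(P)},\qquad P,Q\in\mathcal B.
\]

We claim that $\brk(\Phi)\leq m^3$. For each triple $\zeta$ of $m$-th roots of unity, set $L_\zeta=x_0+\epsilon(\zeta_1x_1+\zeta_2x_2+\zeta_3x_3)$. Then $L_\zeta^{12}/12!=\sum_\gamma(\epsilon\zeta)^\gamma G_\gamma$, and hence
\[
\frac{1}{12!\,m^3}\sum_\zeta(\epsilon\zeta)^{e(P)}(\epsilon\zeta)^{-c(Q)}L_\zeta^{12}
=\sum_{\nu\in\mathbb Z^3}\epsilon^{m|\nu|}G_{c(Q)-e(P)+m\nu}.
\]
The coordinates of $c(Q)-e(P)$ are less than $m$, so only the terms with $\nu\in\NN^3$ can be nonzero. The right hand side therefore tends to $\Phi_{P,Q}$ as $\epsilon\to0$. On the left, each $\zeta$ contributes $L_\zeta^{12}$ times a scalar matrix of rank one. This proves the claim.

\medskip
{\it Step 3: the matrix is triangular.} We order the tiles by the third, then the first, then the second coordinate of their lowest corners. In a given layer, two tiles have either equal or disjoint ranges in the first coordinate. So, if $P$ comes after $Q$, some coordinate of $e(P)$ is larger than the same coordinate of $c(Q)$. This property persists when a tile is replaced by its points in lexicographic order, and we order $\mathcal B_1$ in this way. It also holds in $\mathcal B_2$, ordered lexicographically.

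Finally, we put $\mathcal B_1$ before $\mathcal B_2$. If $P\in\mathcal B_2$ and $Q\in\mathcal B_1$, then $|c(Q)-e(P)|\geq13$ by \eqref{high} and \eqref{low}. In all cases, $\Phi_{P,Q}=0$ when $P$ comes after $Q$.

\medskip
{\it Step 4: conclusion.} By Remark \ref{operations}, the diagonal part of $\Phi$ has border rank at most $m^3$. Up to a nonzero scalar, the entry $\Phi_{P,P}$ is
\[
x_0^3x_1^3x_2^3x_3^3,\qquad x_0^4x_1^4x_2^4,\qquad x_0^6x_2^6\qquad\text{or}\qquad x_0^{12},
\]
according to whether $\#P$ is $64$, $25$, $7$ or $1$. In each case its border rank equals $\#P$. Let $F$ be the sum of these monomials, one for each $P\in\mathcal B$, written in disjoint sets of variables. Lemma \ref{separation} gives $\limsup\brk(F\cdot I_N)/N\leq m^3$, and \eqref{count} completes the proof.
\end{proof}

\section{Applications}

\subsection{On sums of products of linear forms}

A product of $d$ linear forms is a sum of $2^{d-1}$ powers. So a sum of $r$ such products can be converted, one product at a time, into a sum of $r2^{d-1}$ powers. By \cite{CCG12} no shorter exact conversion exists in general. We can now say that approximation does not help either.

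\begin{prop}\label{products}
Let $d\geq3$. In at least $rd$ variables, the largest border rank of a sum of $r$ products of $d$ linear forms is $r2^{d-1}$, and a general such sum attains it. More generally, if $a(n+1)\geq3$, the form
\[
F=\sum_{i=1}^r(x_{i,0}\cdots x_{i,n})^a
\]
satisfies $\brk(F)=\rk(F)=r(a+1)^n$.
\end{prop}

\begin{proof}
For this form $\sigma_j=j(a+1)$, so condition (2) of Theorem \ref{mainthm} holds with equality. The value of the rank is given by \cite{CCG12}. Now take $a=1$ and $n=d-1$. Every sum of $r$ products is obtained from $F$ by a linear substitution, and for a general sum the $rd$ factors are linearly independent.
\end{proof}

\begin{rem}
For $a=1$ the catalecticant bound is $r\binom{d}{\lfloor d/2\rfloor}$, which is smaller than the border rank by a factor of order $\sqrt d$.
\end{rem}

\subsection{On lower bounds given by flattenings}

Catalecticants, Koszul flattenings and Young flattenings are all flattenings in the sense of Section 2. Our two theorems determine the number of variables per monomial up to which such bounds always prove additivity.

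\begin{prop}\label{barrier}
Let $F=M_1+\ldots+M_r$ be a sum of pairwise coprime monomials of degree $d\geq3$.
\begin{enumerate}
\item If each $M_i$ involves at most three variables, there is a flattening $\MM$ of generic rank $18$ with
\[
\rank\MM(F)=18\sum_{i=1}^r\brk(M_i).
\]
\item If $F$ is the form of Theorem \ref{counterthm}, in which each $M_i$ involves at most four variables, then every flattening $\MM$ of generic rank $\rho>0$ satisfies
\[
\frac{\rank\MM(F)}{\rho}\leq\sum_{i=1}^r\brk(M_i)-(2h-1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Propositions \ref{gluing} and \ref{plane}. The generic rank cannot be less than $18$, by Lemma \ref{flattening}. For part (2), Lemma \ref{flattening} gives $\rank\MM(F)/\rho\leq\brk(F\cdot I_N)/N$ for every $N$, and we apply Theorem \ref{counterthm}.
\end{proof}

\begin{rem}
The gap in part (2) is a positive integer, so rounding up the bound does not close it. We do not know the border rank of the form $F$ of Theorem \ref{counterthm}. Either $F$ is a counterexample to \eqref{additivity}, or its border rank is strictly larger than every lower bound given by a flattening.
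\end{rem}

\end{document}
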